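\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Massless Matter and the Correspondence Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Summary}
It has been argued that a world without massive particles has light cones but no projective structure, so that general relativity need not be the classical limit of quantum gravity. We prove that massless matter supplies the missing structure through its gravitational field, and we determine the exceptions. In four dimensions, a conformal structure and a nonzero stress tensor of conformally invariant matter are compatible with at most five solutions of Einstein's equations, unless they are locally of Friedmann or pp-wave type. In those cases the solutions form a two-parameter family. No symmetry, analyticity or energy condition is assumed, and the cosmological constant is left free. Under an open condition at a single event the bound is two, and this is sharp. Generically the metric is unique and is given by an explicit formula.
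\newpage

A quantum theory of gravity is expected to reproduce general relativity (GR) in a suitable limit. This presupposes that the spacetime metric has physical meaning in the regime where the limit is taken. The best known account of that meaning is due to Ehlers, Pirani and Schild \cite{EPS}, with a step completed by Matveev and Scholz \cite{MS}. Light rays define a conformal structure $\mathcal C$, freely falling massive particles define a projective structure $\mathcal P$, and compatibility conditions combine the two into a metric. Bradonji\'c \cite{Bradonjic} observed that the second ingredient is unavailable above the electroweak scale if all particles there are massless. She concluded that $\mathcal P$ has no manifestation in such a regime, and that the limit of quantum gravity may be a theory other than GR. Whether geometry is measurable continues to be discussed as a constraint on quantum gravity \cite{Tuveri}.

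Matter, however, is a source of the gravitational field as well as a probe of it. Massless matter has a stress tensor that can be defined without choosing a metric in $\mathcal C$. We may therefore ask how many metrics in $\mathcal C$ satisfy Einstein's equations with this source. The answer measures how much of the geometry of GR is lost together with the masses.

Let $M$ be a connected four-manifold and $\mathcal C$ a conformal structure of signature $({-}{+}{+}{+})$. All fields are smooth, and a superscript $\circ$ denotes the trace-free part. A \emph{source} assigns to each $g\in\mathcal C$ a trace-free symmetric tensor $T_{ab}[g]$, with
\[
T_{ab}[\sigma^{-2}g]=\sigma^2\,T_{ab}[g].
\]
This is the classical transformation law for Maxwell and Yang--Mills fields, massless fermions, conformally coupled scalars, gases of massless particles and radiation fluids. We call $g\in\mathcal C$ \emph{admissible} if $\mathrm{Ric}[g]^\circ=8\pi G\,T[g]$. For a conserved source this is Einstein's equation with an unspecified cosmological constant. Our proofs do not need conservation.

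Fix any $g\in\mathcal C$ and use it to identify vectors with covectors. Let $P=\frac12(\mathrm{Ric}-\frac16Rg)$ be its Schouten tensor and put $\tau=4\pi G\,T[g]$. By the transformation law of $P$, the metric $\sigma^{-2}g$ is admissible exactly when
\begin{equation}\label{main}
(\nabla_a\nabla_b\sigma+P_{ab}\,\sigma)^\circ=\sigma^3\tau_{ab}.
\end{equation}
A \emph{solution} will always mean a positive solution of \eqref{main}.

For $\tau=0$ the problem was solved by Brinkmann \cite{Brinkmann}, who classified conformally related Einstein metrics. Hall and Rendall \cite{HR} and K\"uhnel and Rademacher \cite{KR} proved uniqueness theorems in which the stress tensor or the Ricci tensor is held fixed, rather than rescaled as radiation requires. Equation \eqref{main} itself is one of the conformal field equations with trace-free matter \cite{Friedrich,CHV}. Gover and Kopi\'nski \cite{GK} call it the almost-Einstein-matter equation and prolong it to a closed system, from which it follows that the solutions depend on at most six parameters. Conformally related radiation universes also appear in conformal cyclic cosmology \cite{Tod,Lubbe}. We know of no earlier finiteness theorem for \eqref{main} with a general source, and of no classification of the cases in which finiteness fails.

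Those cases turn out to be the following. We call the data $(\mathcal C,T)$ \emph{exceptional} on an open set if, for some $g\in\mathcal C$ and some nowhere vanishing function $q$ of one variable, they take one of the forms
\begin{align}
g&=\epsilon\,d\eta^2+h, & \tau&=q(\eta)\,(d\eta^2)^\circ, \label{flrw}\\
g&=-2\,du\,dv+H(u,y)\,du^2+dy_1^2+dy_2^2, & \tau&=q(u)\,du^2. \label{pp}
\end{align}
In \eqref{flrw}, $\epsilon=\pm1$ and $h$ is a three-metric of constant curvature $\kappa$. The sign $\epsilon=-1$ gives the Friedmann universes, and $\epsilon=1$ their analogues with timelike homogeneous slices. In \eqref{pp}, which is a pp-wave, the transverse Laplacian $\Delta H$ is required to depend on $u$ alone.

\begin{theorem}\label{t1}
Suppose that $T$ is not identically zero. If there are more than five admissible metrics, then the data are exceptional near every point of a dense open subset of $\{T\neq0\}$. For the exceptional data \eqref{flrw} and \eqref{pp}, the local solutions are exactly the positive functions $\sigma(\eta)$ and $\sigma(u)$ satisfying, respectively,
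\begin{equation}\label{odes}
\sigma''-\epsilon\kappa\,\sigma=q\,\sigma^3,\qquad
\sigma''-\tfrac14(\Delta H)\,\sigma=q\,\sigma^3 .
\end{equation}
\end{theorem}

For example, a radiation fluid admits at most five metrics as soon as the Weyl tensor is nonzero at one event inside it.

Sharper bounds can be read off from the curvature. Let $W_{abcd}$ be the Weyl tensor, with the convention $[\nabla_a,\nabla_b]\omega_c=R_{abc}{}^d\omega_d$. Let $C_{abc}=\nabla_aP_{bc}-\nabla_bP_{ac}$ be the Cotton tensor, and put $D_{abc}=(\nabla_a\tau_{bc}-\nabla_b\tau_{ac})^\circ$. Here the trace is removed by subtracting a term $g_{ac}t_b-g_{bc}t_a$. For a vector $X$ define
\begin{align*}
W(X)_{abc}&=W_{abcd}X^d,\\
K(X)_{abc}&=3(X_a\tau_{bc}-X_b\tau_{ac})^\circ
=3(X_a\tau_{bc}-X_b\tau_{ac})-g_{ac}(\tau X)_b+g_{bc}(\tau X)_a .
\end{align*}
All these tensors lie in the sixteen-dimensional space of tensors with the symmetries of $C$.

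\begin{theorem}\label{t2}
Let $e_0,\dots,e_3$ be a frame near an event $p$.

\emph{(a)} If the eight tensors $W(e_a),K(e_a)$ are linearly independent at $p$, there are at most two admissible metrics on $M$. This bound is attained, by two non-isometric metrics with a conserved source obeying the dominant energy condition.

\emph{(b)} If these eight tensors and $D$ are linearly independent at $p$, there is at most one admissible metric $\sigma^{-2}g$. Near $p$ it is given by
\begin{equation}\label{formula}
I\wedge C=\sigma^2\,I\wedge D,
\end{equation}
where $I$ is the exterior product of the eight tensors in the sixteen-dimensional space.

\emph{(c)} If $T\not\equiv0$ obeys the null energy condition, at most one admissible metric is null geodesically complete.
\end{theorem}

The proof of Theorem \ref{t1} has three steps:
\begin{itemize}
\item Three solutions whose ratios are functionally dependent force the data to be exceptional.
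\item Otherwise an integrability condition confines the gradients of all ratios of solutions to a single plane, or to a single null hyperplane.
\item Substituting this information into \eqref{main} makes $\sigma^2$ a root of a nonzero polynomial of degree at most five, the same for all the solutions.
\end{itemize}
We begin by reducing the problem to a local one.

\begin{lemma}\label{uc}
Two solutions that agree on a nonempty open set agree on $M$. The ratio of two distinct solutions is not constant on any nonempty open subset of $\{\tau\ne0\}$.
\end{lemma}

\begin{proof}
Along an affinely parametrized null geodesic with tangent $k$, equation \eqref{main} gives
\begin{equation}\label{null}
\ddot\sigma+P(k,k)\,\sigma=\tau(k,k)\,\sigma^3 .
\end{equation}
Solutions that agree on an open set $O$ therefore agree along every null geodesic meeting $O$, and these geodesics sweep out an open set. Any two events are joined by a broken null geodesic, so the first claim follows. If $\sigma$ and $c\sigma$ both solve \eqref{main} on an open set, with $c>0$ constant, then $(c^3-c)\tau=0$ there. This gives the second claim.
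\end{proof}

Conformally related metrics with the same projective structure differ by a constant factor \cite{Weyl}. Thus, for $T\not\equiv0$, counting admissible metrics is the same as counting their projective structures.

For a solution $\sigma$ write
\[
x=\sigma^2,\qquad \nu=d\log\sigma,\qquad\text{so that}\qquad dx=2x\nu .
\]
Equation \eqref{main} says that $\nabla_b\nabla_c\sigma+\sigma P_{bc}-\sigma^3\tau_{bc}$ is a multiple of $g_{bc}$. Apply $\nabla_a$ and antisymmetrize in $a,b$. Modulo pure trace terms, the third derivatives contribute $\sigma[W(\nu)_{abc}-\nu_aP_{bc}+\nu_bP_{ac}]$. The last two terms cancel against the derivatives of $\sigma$ in $\sigma P$. The trace-free part of what remains is
\begin{equation}\label{int}
W(\nu)+C=x\,\bigl(D+K(\nu)\bigr).
\end{equation}
The vacuum case of this relation is classical, as is the idea of using it to solve algebraically for $\nu$ \cite{Szekeres,KNT}.

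Call $\tau\neq0$ \emph{simple} if $\tau=\pm(\theta\otimes\theta)^\circ$ for some vector $\theta$. The direction of $\theta$ is then unique, because two forms of rank one cannot differ by a nonzero multiple of $g$.

\begin{lemma}\label{alg}
At an event where $\tau\ne0$ the following hold.

\emph{(i)} $K$ is injective unless $\tau$ is simple, in which case its kernel is spanned by $\theta$.

\emph{(ii)} If $W(\alpha)=K(\beta)$, then
\begin{equation}\label{wedge}
3\,\beta\wedge\tau\alpha=\alpha\wedge\tau\beta .
\end{equation}
If moreover $\alpha,\beta$ are independent, their span is $\tau$-invariant, and $\tau$ cannot act on it as a nonzero scalar.

\emph{(iii)} If $W(\alpha)=0$ for a non-null vector $\alpha$, then $W=0$.
\end{lemma}

\begin{proof}
Contracting the last index of $K(\beta)$ with a vector $Z$ gives $3\beta\wedge\tau Z-Z\wedge\tau\beta$. Suppose that this vanishes for all $Z$, with $\beta\ne0$. Taking the exterior product with $\beta$ shows that $\tau\beta=c\beta$ for some $c$. Then $\beta\wedge(3\tau Z+cZ)=0$ for all $Z$, so the symmetric tensor $3\tau+cg$ is a multiple of $\beta\otimes\beta$. The converse follows by substitution. This proves (i).

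Contracting the last index of $W(\alpha)$ with $\alpha$ gives zero, which yields \eqref{wedge}. Exterior multiplication of \eqref{wedge} by $\alpha$ and by $\beta$ proves the invariance. If $\tau$ acts on the span as a scalar $\lambda$, then \eqref{wedge} reads $-3\lambda=\lambda$. This proves (ii).

In (iii), $W$ is a trace-free curvature tensor on the three-dimensional space $\alpha^\perp$, and so it vanishes.
\end{proof}

Now take three solutions with pairwise distinct values $x_1,x_2,x_3$. Put $c_1=x_2-x_3$, and define $c_2,c_3$ cyclically. Since $\sum c_i=\sum c_ix_i=0$, equation \eqref{int} gives
\begin{equation}\label{triple}
W(\alpha)=K(\beta),\qquad \alpha=\sum c_i\nu_i,\quad \beta=\sum c_ix_i\nu_i .
\end{equation}
The vectors $(c_i)$ and $(c_ix_i)$ form a basis of the triples of numbers with sum zero. Hence $\alpha$ and $\beta$ span the same space as the differences $\nu_i-\nu_j$. We call its dimension the \emph{rank} of the three solutions.

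\begin{lemma}\label{rankone}
If three distinct solutions have rank at most one on a nonempty open subset of $\{\tau\neq0\}$, then the data are exceptional on a smaller nonempty open set.
\end{lemma}

\begin{proof}
Take the first of the three metrics as $g$, so that $P^\circ=\tau$. By Lemma \ref{uc}, after shrinking the set, the other two solutions are a function $w$ with $dw\neq0$ and a function $F(w)$. Their equations give
\[
(\nabla\nabla w)^\circ=(w^3-w)\tau,\qquad
F''\,(dw^2)^\circ=\bigl[F^3-F-F'\,(w^3-w)\bigr]\tau .
\]
If $F=aw+b$ on an interval, then $F^3-F=a(w^3-w)$. This forces $F=1$ or $F=w$, both of which are excluded. We may thus assume $F''\ne0$. Then $\tau$ and $(\nabla\nabla w)^\circ$ are both functions of $w$ times $(dw^2)^\circ$. A reparametrization $s=s(w)$ with $s'\neq0$ therefore achieves $\nabla\nabla s=\lambda g$ for some function $\lambda$.

Near a point where $ds$ is not null, this equation gives $g=\epsilon\,dt^2+a(t)^2h$ with $s=s(t)$ \cite{Brinkmann}. Since $\mathrm{Ric}^\circ$ is a multiple of $(dt^2)^\circ$, the Ricci tensor of $h$ is pointwise a multiple of $h$. By Schur's lemma the three-metric $h$ has constant curvature. Dividing $g$ by $a^2$ gives \eqref{flrw}.

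If instead $ds$ is null throughout, then $2\lambda\,ds=d|ds|^2=0$, so $ds$ is parallel. The Ricci tensor annihilates it, whence $R=0$ and $\mathrm{Ric}=2\tau=2q(s)\,ds^2$. A four-dimensional spacetime with a parallel null covector $du$ and with $\mathrm{Ric}\propto du^2$ has locally the metric in \eqref{pp} \cite[Sec.~24.5]{Exact}. Here $u=s$, and $\mathrm{Ric}=-\frac12\Delta H\,du^2$ shows that $\Delta H$ depends only on $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Take six distinct solutions. Suppose that some nonempty open subset of $\{\tau\neq0\}$ contains no nonempty open set on which the data are exceptional. We shall derive a contradiction there.

We may shrink this set finitely many times. In this way the ranks of the linear maps that occur become constant, the eigenvalues and eigenvectors that we use become smooth, and one alternative of each case distinction holds throughout. We do so without further comment. By Lemmas \ref{uc} and \ref{rankone}, the six values $x_i$ may be assumed distinct at every point, and every three of the solutions may be assumed to have rank two.

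Take the first metric as $g$. Then $x_1=1$, $\nu_1=0$, $P^\circ=\tau$ and $D=C$. Each of the six pairs $(x,\nu)$ satisfies
\begin{align}
\nabla_a\nu_b+\nu_a\nu_b&=(x-1)\tau_{ab}+\rho\,g_{ab},\label{ric}\\
W(\nu)-xK(\nu)&=(x-1)C,\label{pen}
\end{align}
where the function $\rho$ depends on the solution. Below, the coefficients in all relations between $x$ and $\nu$ are fields common to the six solutions. It suffices to find a nonzero polynomial of degree at most five, with such coefficients, that vanishes at each $x_i$.

Let $V$ be the span of the $\nu_i$, so that $\dim V\geq2$. We claim that
\begin{equation}\label{dim}
\dim V\ge3\quad\Longrightarrow\quad \tau=\pm k\otimes k\ \text{ with $k$ null, and }\ V=k^\perp .
\end{equation}
Indeed, take any four of the $\nu_i$ that are affinely independent. Each of their differences spans the intersection of two planes that are $\tau$-invariant, by \eqref{triple} and Lemma \ref{alg}(ii). Each difference is therefore an eigenvector. Each of the planes contains three pairwise independent eigenvectors, so $\tau$ acts on it as a scalar, which must be zero. Thus $\tau$ annihilates the three-dimensional span of the differences. It has rank one and is trace-free, so $\tau=\pm k\otimes k$ with $k$ null, and that span is $k^\perp$. Such spans generate $V$, and \eqref{dim} follows.

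When $\dim V=2$ we can eliminate $\rho$. Choose a unit spacelike field $f\perp V$. The $ff$ component of \eqref{ric} is $-\nu(\nabla_ff)=(x-1)\tau(f,f)+\rho$. Hence, for all vector fields $X,Y$,
\begin{equation}\label{star}
X\bigl(\nu(Y)\bigr)+\nu(X)\nu(Y)=(x-1)S(X,Y)+\nu(Z_{XY}),
\end{equation}
where $S=\tau-\tau(f,f)g$ and $Z_{XY}=\nabla_XY-g(X,Y)\nabla_ff$.

\emph{Case 1: $\tau$ is not simple.} Then $\dim V=2$ and $K$ is injective. Applying a left inverse of $K|_V$ to \eqref{pen} gives
\begin{equation}\label{res}
(A-x)\nu=(x-1)c,\qquad A\in\mathrm{End}\,V,\quad c\in V .
\end{equation}
Multiplication by the adjugate of $A-x$ yields
\begin{equation}\label{adj}
\delta(x)\,\nu=Q(x),
\end{equation}
where $\delta(x)=\det(A-x)$ is a monic quadratic and $Q$ is a $V$-valued polynomial of degree at most two.

Let $\mu$ be an eigenvalue of $A$, possibly complex. The complex vectors $Y$ orthogonal to the image of $A-\mu$ form a space of dimension at least three. The form $S$ has rank at least two, since $S^\circ=\tau$ is neither zero nor simple. We can therefore choose such a field $Y$, and a field $X$, with $S(X,Y)\neq0$. By \eqref{res}, the component $b=\nu(Y)$ satisfies
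\[
(x-\mu)\,b=(x-1)m,\qquad m=-c(Y).
\]
Differentiate this along $X$, using $Xx=2x\nu(X)$, and eliminate $Xb$ by \eqref{star}:
\[
(x-\mu)\bigl[(x-1)S(X,Y)+\nu(Z_{XY})\bigr]+(x+\mu)\,b\,\nu(X)-b\,X\mu
=(x-1)Xm+2mx\,\nu(X).
\]
Multiply by $(x-\mu)\delta(x)$, and replace $(x-\mu)b$ by $(x-1)m$ and $\delta\nu$ by $Q$. No division is involved. The term containing $S$ becomes
\[
(x-\mu)^2(x-1)\,\delta(x)\,S(X,Y),
\]
and every other term becomes a polynomial of degree at most four. We obtain a polynomial of degree exactly five, as required.

In the remaining cases $\tau=\pm(\theta\otimes\theta)^\circ$. If $W$ vanished on an open set, so would $C$, which is proportional to its divergence. Then \eqref{pen} would put every $\nu_i$ in the one-dimensional kernel of $K$, contrary to $\dim V\ge2$. We may thus assume $W\ne0$.

\emph{Case 2: $\tau$ is simple and $V\not\subset\theta^\perp$.} By \eqref{dim}, $V$ is a plane. It is $\tau$-invariant, so it contains $\theta$.

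We first show that $W(V)\not\subset K(V)$. Suppose otherwise, and take $\alpha\in V$ neither parallel nor orthogonal to $\theta$. Since $K(\theta)=0$, we have $W(\alpha)=K(r\alpha)$ for some number $r$. Equation \eqref{wedge} gives $r\,\alpha\wedge\tau\alpha=0$, and so $r=0$. Such vectors $\alpha$ span $V$, and $V$ contains a non-null vector. Lemma \ref{alg}(iii) now contradicts $W\neq0$.

Apply to \eqref{pen} a linear functional that vanishes on $K(V)$ but not on $W(V)$. The result is
\[
\nu(Y)=(x-1)m
\]
for a function $m$ and a field $Y$ not orthogonal to $V$. Here $m\neq0$, because the $\nu_i$ span $V$. Equation \eqref{star} becomes
\begin{equation}\label{c2}
m(3x-1)\,\nu(X)-\nu(Z_{XY})=(x-1)\bigl[S(X,Y)-Xm\bigr].
\end{equation}
Let $X$ run through two fields dual to a basis of $V$, and divide by $-3m$. This is a relation of the form \eqref{res}, so we again have one of the form \eqref{adj}. Now put $X=Y$ in \eqref{c2} and multiply by $\delta(x)$. The result is a quartic with leading coefficient $3m^2\neq0$.

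\emph{Case 3: $\tau$ is simple and $V\subset\theta^\perp$.} On $V$ the tensor $\tau$ acts as the scalar $\mp|\theta|^2/4$. By Lemma \ref{alg}(ii), $\theta$ is null, and we rename it $k$. A bar will denote projection to the Euclidean plane $k^\perp/\mathbb Rk$. Note that $\bar V\neq0$.

Differentiating $\nu(k)=0$ and using \eqref{ric} gives $\nu(\nabla_Xk)=-\rho\,g(k,X)$. Choosing $l$ with $g(k,l)=1$, we get $\rho=-\nu(\nabla_lk)$. For $X\in k^\perp$ we find that $\nabla_Xk$ is orthogonal to $V+\mathbb Rk$. Hence $\nabla_ee\in k^\perp$ for every unit field $e$ in $V+\mathbb Rk$. With $b=\nu(e)$, the $ee$ component of \eqref{ric} is
\begin{equation}\label{c3}
e(b)+b^2=\nu(Z),\qquad Z=\nabla_ee-\nabla_lk\in k^\perp ,
\end{equation}
and its right side depends only on $\bar\nu$.

Suppose first that $\bar\nu=(x-1)c$ for all six solutions. Then $c\neq0$. With $\bar e=c/|c|$, equation \eqref{c3} is a quadratic with leading coefficient $3|c|^2$, and we are done.

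Otherwise the points $(x_i,\bar\nu_i)$ are not collinear, so for some three solutions the vector $\alpha$ in \eqref{triple} has $\bar\alpha\ne0$. It is then spacelike. Let $n_1,n_2\in k^\perp$ be orthonormal. For each trace-free symmetric $2\times2$ matrix $B$, the tensor $W_B=\sum B_{ij}(k\wedge n_i)\otimes(k\wedge n_j)$ has the symmetries of a Weyl tensor. For $X\in k^\perp$,
\[
W_B(X)=(k\wedge B\bar X)\otimes k,\qquad K(X)=\mp3\,(k\wedge\bar X)\otimes k .
\]
The map $B\mapsto B\bar\alpha$ is onto, so we can choose $B$ with $W_B(\alpha)=K(\beta)=W(\alpha)$. By Lemma \ref{alg}(iii), $W=W_B$. Equation \eqref{pen} thus reduces to
\begin{equation}\label{screen}
(A-x)\bar\nu=(x-1)c,
\end{equation}
where $A=\mp B/3$ is symmetric, trace-free and nonzero.

If $\bar V$ were a line not invariant under $A$, the component of \eqref{screen} orthogonal to it would give $\bar\nu=(x-1)c'$, the situation already treated. So we can choose $\bar e\in\bar V$ to be a unit eigenvector of $A$, with eigenvalue $\mu\ne0$. If $\dim\bar V=2$ we choose $\mu<0$. The $\bar e$ component of \eqref{screen} reads
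\[
(x-\mu)(b-m)=r,\qquad m=-c(\bar e),\quad r=(\mu-1)m .
\]
Here $r\ne0$. Indeed, if $r=0$ and $\dim\bar V=2$, then $m=0$ and every $b_i$ vanishes, contrary to $\bar e\in\bar V$. If $r=0$ and $\dim\bar V=1$, then at least five solutions have the same $\bar\nu$, and any three of them have rank at most one.

Consequently $x\neq\mu$, and
\[
b=m+\frac r{x-\mu},\qquad
e(b)=e(m)+\frac{e(r)}{x-\mu}-\frac{r\,\bigl(2xb-e(\mu)\bigr)}{(x-\mu)^2}.
\]
The other eigenvalue of $A$ is $-\mu$. By \eqref{screen}, the other component of $\bar\nu$ therefore becomes affine in $x$ on multiplication by $x+\mu$. Multiplying \eqref{c3} by $(x-\mu)^3(x+\mu)$ gives a polynomial of degree at most four. Its value at $x=\mu$ is $-4\mu^2r^2\neq0$, so it is not the zero polynomial. This finishes the last case and proves the first assertion.

It remains to solve \eqref{main} for exceptional data. The metric \eqref{flrw} is conformally flat, so $W=0$ and $C=0$. Also $d\eta$ is parallel, so $D=(q'/3q)K(d\eta)=0$. Equation \eqref{int} gives $K(\nu)=0$, and hence $\sigma=\sigma(\eta)$ locally. Since $P^\circ=-\epsilon\kappa(d\eta^2)^\circ$, equation \eqref{main} becomes the first of \eqref{odes}.

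For \eqref{pp}, write \eqref{main} as $\nabla\nabla\sigma+\sigma P=q\sigma^3du^2+\lambda g$. With subscripts for partial derivatives, its components are
\begin{gather*}
\sigma_{vv}=\sigma_{vi}=0,\qquad \sigma_{uv}=-\lambda,\qquad \sigma_{ij}=\lambda\delta_{ij},\qquad \sigma_{ui}+\tfrac12H_i\sigma_v=0,\\
\sigma_{uu}+\tfrac12H_u\sigma_v+\tfrac12H_i\sigma_i-\tfrac14(\Delta H)\sigma-\lambda H=q\sigma^3 .
\end{gather*}
Thus $\sigma_v$ and $\lambda$ depend only on $u$, and the left side of the last equation is affine in $v$. Its right side is affine in $v$ only if $\sigma_v=0$. Then $\lambda=0$ and $\sigma=a(u)+b_iy_i$ with constant $b_i$. Applying $\Delta$ to the last equation gives $0=6q\sigma(b_1^2+b_2^2)$. So $\sigma=\sigma(u)$, and the second of \eqref{odes} is all that remains.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The independence hypotheses persist near $p$ and imply $\tau\neq0$ there. In (a), three distinct solutions would give $\alpha=\beta=0$ in \eqref{triple} on an open set. Their ratios would be locally constant, contrary to Lemma \ref{uc}. In (b), exterior multiplication of \eqref{int} by $I$ gives \eqref{formula}. This determines $\sigma$ near $p$, and hence on $M$.

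For sharpness in (a) we use Bekenstein's two conformal rescalings of a scalar field spacetime \cite{Bekenstein}; see also \cite{Lubbe}. Suppose that $\mathrm{Ric}=6\,d\phi^2$ and $\Box\phi=0$, with $\phi>0$. Then $P^\circ=3(d\phi^2)^\circ$. Substitution shows that $\sigma=1/\cosh\phi$ and $\sigma=1/\sinh\phi$ both solve \eqref{main}, with the same
\[
\tau=\bigl(2\cosh2\phi\;d\phi^2-\tfrac12\sinh2\phi\;\nabla\nabla\phi\bigr)^\circ .
\]
Both rescaled metrics have zero scalar curvature, so this source is conserved. Take the Kasner-type solution
\[
g=-dt^2+\sum_{i=1}^3t^{2p_i}dz_i^2,\qquad (p_i)=\bigl(\tfrac16,\tfrac13,\tfrac12\bigr),\qquad
\phi=\gamma\log t,\qquad \gamma=\sqrt{11/108},\qquad t>1 .
\]
In the orthonormal frame along the coordinate axes, $\tau$ is diagonal with eigenvalues $\tau_a$. Up to symmetries, the only components of $W$ are $w_{ab}=W_{ab}{}^{ab}$ (no sums). For the dual coframe $e^a$, the only components of $W(e^a)$ and $K(e^a)$ are, again up to symmetries,
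\[
W(e^a)_{ba}{}^b=w_{ab},\qquad K(e^a)_{ba}{}^b=-3\tau_b-\tau_a,\qquad b\ne a .
\]
Different values of $a$ occupy different components, and each of these triples sums to zero. So the eight tensors are independent if, for each $a$, the three points $(w_{ab},\tau_b)$ with $b\neq a$ are not collinear. Up to an invertible affine change of each coordinate,
\[
w_{0i}=w_{jk}=p_i^2-p_i,\qquad \tau_i=p_i,\qquad \tau_0=-1-4\gamma\coth2\phi ,
\]
where $\{i,j,k\}=\{1,2,3\}$. For $a=0$ we have three distinct points on a parabola. For $a=i$, collinearity would require $\tau_0=p_jp_k/p_i$, whereas $\tau_0<0$. The hypothesis of (a) therefore holds everywhere.

As $t\to1$, the tensor $\tau$ tends to $2(d\phi^2)^\circ$, a radiation fluid of positive density. Hence the dominant energy condition holds on some finite slab $1<t<t_0$. On this slab $R_{ab}R^{ab}$ is bounded for $\cosh^2\!\phi\,g$ and unbounded for $\sinh^2\!\phi\,g$, so the two metrics are not isometric.

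For (c), let $g$ be admissible and null complete. Equation \eqref{null} becomes $\ddot\sigma=\tau(k,k)(\sigma^3-\sigma)$. Suppose that $\sigma<1$ at an event where $\tau\neq0$. There is a null $k$ at this event with $\tau(k,k)>0$, and we choose its sign so that $\dot\sigma\le0$. Then $\ddot\sigma<0$ initially, and $\sigma$ stays concave while it lies in $(0,1)$. It must reach zero at a finite affine parameter, which is impossible. Thus $\sigma\geq1$ on $\{\tau\neq0\}$. If $\sigma^{-2}g$ is also null complete, exchanging the two metrics gives $\sigma=1$ there, and Lemma \ref{uc} applies.
\end{proof}

The hypothesis of (b) is generic among solutions of Einstein's equations with a conserved trace-free source, in the following sense. When $g$ is admissible we have $D=C$, so the hypothesis concerns only the triple $(W,\tau,C)$ at $p$. It fails on an algebraic subset of such triples. This subset is proper, because the example makes the eight tensors independent and $C$ ranges over sixteen dimensions.

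Moreover, every triple occurs. The curvature tensor and its first derivative can be prescribed at the origin for an analytic metric, subject only to their symmetries and the Bianchi identities. All values of $C$ arise in this way, since they form an irreducible real representation of the Lorentz group. Use the Cauchy--Kovalevskaya theorem to solve $6\Box\Omega=R\Omega-R(0)\Omega^3$, with $\Omega=1$ and $d\Omega=0$ on a spacelike hypersurface through the origin. Then $\Omega-1$ vanishes there together with its first two derivatives at the origin, so $\Omega^2g$ has the same triple. Its scalar curvature is constant, so its trace-free Ricci tensor is a conserved source.

These results have limits. We have not shown that five is the best bound in Theorem \ref{t1}; the best bound lies between two and five. The matter is treated classically and as exactly conformally invariant, so a Higgs mass term and the trace anomaly are left out. Nor do the theorems say that Einstein's equations actually hold above the electroweak scale.

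What they establish is that GR keeps its geometrical content there. The existence of an admissible metric is a condition on the light cones and the massless matter alone. When it is met, these data generically determine the metric, and with it $\mathcal P$, although no particle travels along a timelike geodesic. A continuous freedom of the kind anticipated in \cite{Bradonjic} survives only for the exceptional data. These include the exactly homogeneous and isotropic radiation universe, but the freedom disappears as soon as the radiation fluid carries any Weyl curvature. The absence of massive particles is therefore not, by itself, a reason to give up GR as the classical limit of a quantum theory of gravity.

\begin{thebibliography}{99}
\bibitem{EPS} J. Ehlers, F. A. E. Pirani and A. Schild, The geometry of free fall and light propagation, in \emph{General Relativity: Papers in Honour of J. L. Synge} (Clarendon Press, Oxford, 1972), pp. 63--84.
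\bibitem{MS} V. S. Matveev and E. Scholz, Light cone and Weyl compatibility of conformal and projective structures, arXiv:2001.01494.
\bibitem{Bradonjic} K. Bradonji\'c, Quantum gravity and the correspondence principle, essay for the Gravity Research Foundation (2011).
\bibitem{Tuveri} M. Tuveri, Beyond the metric: geometrical measurability as a constraint on quantum gravity, arXiv:2606.13522.
\bibitem{Brinkmann} H. W. Brinkmann, Einstein spaces which are mapped conformally on each other, Math. Ann. \textbf{94}, 119 (1925).
\bibitem{HR} G. S. Hall and A. D. Rendall, Uniqueness of the metric from the Weyl and energy-momentum tensors, J. Math. Phys. \textbf{28}, 1837 (1987).
\bibitem{KR} W. K\"uhnel and H.-B. Rademacher, Conformal diffeomorphisms preserving the Ricci tensor, Proc. Amer. Math. Soc. \textbf{123}, 2841 (1995).
\bibitem{Friedrich} H. Friedrich, On the global existence and the asymptotic behavior of solutions to the Einstein--Maxwell--Yang--Mills equations, J. Differential Geom. \textbf{34}, 275 (1991).
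\bibitem{CHV} D. A. Carranza, A. E. Hursit and J. A. Valiente Kroon, Conformal wave equations for the Einstein-tracefree matter system, arXiv:1902.01816.
\bibitem{GK} A. R. Gover and J. Kopi\'nski, Higher fundamental forms of the conformal boundary of asymptotically de Sitter spacetimes, arXiv:2208.09302.
\bibitem{Tod} P. Tod, The equations of conformal cyclic cosmology, Gen. Relativ. Gravit. \textbf{47}, 17 (2015).
\bibitem{Lubbe} C. L\"ubbe, Conformal scalar fields, isotropic singularities and conformal cyclic cosmologies, arXiv:1312.2059.
\bibitem{Weyl} H. Weyl, Zur Infinitesimalgeometrie: Einordnung der projektiven und der konformen Auffassung, Nachr. Ges. Wiss. G\"ottingen, 99 (1921).
\bibitem{Szekeres} P. Szekeres, Spaces conformal to a class of spaces in general relativity, Proc. R. Soc. Lond. A \textbf{274}, 206 (1963).
\bibitem{KNT} C. N. Kozameh, E. T. Newman and K. P. Tod, Conformal Einstein spaces, Gen. Relativ. Gravit. \textbf{17}, 343 (1985).
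\bibitem{Exact} H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers and E. Herlt, \emph{Exact Solutions of Einstein's Field Equations}, 2nd ed. (Cambridge University Press, 2003).
\bibitem{Bekenstein} J. D. Bekenstein, Exact solutions of Einstein-conformal scalar equations, Ann. Phys. (N.Y.) \textbf{82}, 535 (1974).
\end{thebibliography}

\end{document}
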